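\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\EW}{\mathsf{EWtab}}
\newcommand{\RDEW}{\mathsf{Rec}_{\mathsf{EW}}}
\newcommand{\ttc}{\phi_{TC}}
\newcommand{\ctt}{\phi_{CT}}
\newcommand{\minrec}{\mathsf{minrec}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Recurrent configurations on Ferrers graphs]{Recurrent sandpile configurations on Ferrers graphs --- A short proof by sorting rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dukes, Selig, Smith and Steingr\'imsson that classifies the recurrent configurations of the Abelian sandpile model on a Ferrers graph by decorated EW-tableaux. The proof rests on the observation that the rows of an EW-tableau topple in dictionary order, and the only result it quotes is Dhar's burning criterion. The bijection between EW-tableaux and minimal recurrent configurations, which the original proof assumes, follows along the way. We also show how to read the bounds on the decorations from the sorted rows.
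\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we give a short proof of the classification, due to Dukes, Selig, Smith and Steingr\'imsson \cite[Theorem~4.12]{dsss}, of the recurrent configurations of the Abelian sandpile model on Ferrers graphs. Those authors encode a recurrent configuration by an EW-tableau, which is a certain 0/1-filling of a Ferrers diagram, decorated with a number for each column and each row below the top one. Their theorem says that the decorations which occur are exactly those lying below certain counts of \emph{non-cornersupport} entries (see Sections~\ref{sec:defs} and~\ref{sec:classif} for the definitions).

The proof in \cite{dsss} starts from the minimal recurrent configurations. It takes from Selig, Smith and Steingr\'imsson \cite{sss} a bijection between these and EW-tableaux, which is obtained through acyclic orientations, and a description of its inverse, which is obtained through permutations. It then attaches a minimal configuration to each recurrent one, using two inductions and a known lower bound on the number of grains. Finally it compares the toppling of a minimal configuration with that of a larger one, treating the two implications separately. The same authors later related recurrent configurations on permutation graphs to spanning trees \cite{dsss2}, and Alofi and Dukes \cite{ad} related the rectangular case of the classification to parallelogram polyominoes.

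Our starting point is that the order of toppling can be seen in the tableau. Sort its rows as words in a dictionary, and cut the list wherever a word is not a prefix of the next one. The pieces turn out to be the sets of rows that topple together, in the order in which they topple. With the toppling times known in advance, it only remains to compute the height of each vertex at two moments and to rewrite the definition of a cornersupport entry in terms of times. We need no orientations, permutations or spanning trees, and no prior knowledge of minimal configurations.

The proof consists of three lemmas. The first is the sorting argument, which to our knowledge is new for Ferrers shapes. The other two are short forms of arguments of Majumdar and Dhar \cite{md} and of \cite{dsss}. All three are proved in full, and Remark~\ref{rem:credit} describes their antecedents.

Section~\ref{sec:defs} fixes notation and states the burning criterion. In Section~\ref{sec:sched} we sort the rows of a tableau to obtain toppling times, and find all configurations having those times. In Section~\ref{sec:classif} we deduce the classification, Theorem~\ref{thm:classif}, and then compute its bounds from the sorted rows.

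\section{Definitions and Background}\label{sec:defs}

\subsection{Ferrers graphs and EW-tableaux}\label{sec:EWT}

Throughout, $\N=\{0,1,2,\ldots\}$ and $F$ is a nonempty Ferrers diagram, drawn with its rows aligned on the left and a longest row on top. Its rows and columns are named $0,1,\ldots,n$ in the order in which their ends are met on a walk down the south-east border, so the top row is $0$. The \emph{Ferrers graph} $G=G(F)$ of Ehrenborg and van Willigenburg \cite{evw} has the rows and columns as vertices, a row and a column being adjacent when they share a cell of $F$. We write $u\sim v$ for adjacency and $d_v$ for the degree of $v$.

\begin{definition}[\cite{evw,sss}]\label{def:EWT}
A filling $T=(T_{ij})$ of $F$ with 0s and 1s is an \emph{EW-tableau} if:
\begin{enumerate}
\item[(E1)] row $0$ contains only 1s;
\item[(E2)] each of the other rows contains a 0;
\item[(E3)] there are no rows $i,i'$ and columns $j,j'$ such that $T_{ij}=T_{i'j'}=1$ and $T_{ij'}=T_{i'j}=0$.
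\end{enumerate}
The set of these fillings is $\EW(F)$. For $T\in\EW(F)$, the vector $\ttc(T)\in\N^n$ has as its entry at $v\ne0$ the number of 1s in $v$ if $v$ is a row, and the number of 0s in $v$ if $v$ is a column.
\end{definition}

\subsection{The sandpile model and canonical toppling}\label{sec:ASM}

The vertex $0$ is the \emph{sink}. A \emph{configuration} $c\in\N^n$ places $c_v$ grains on each vertex $v\neq0$, and this number is the \emph{height} of $v$. Such a vertex is \emph{unstable} when its height is at least $d_v$, and $c$ is \emph{stable} when it has no unstable vertex. To \emph{topple} a vertex is to send one grain from it to each of its neighbors; no height is recorded at the sink. A configuration is \emph{recurrent} if it can be obtained from $(d_1-1,\ldots,d_n-1)$ by adding grains and then toppling unstable vertices until none is left. We write $\Rec(G)$ for the set of recurrent configurations, and call those with the fewest grains in total \emph{minimal}.

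We use recurrence only through the burning criterion.

\begin{prop}[\cite{dhar,md}]\label{pro:burning}
A stable configuration is recurrent if and only if, after the sink is toppled, the other vertices can be toppled once each, in some order, so that each is unstable when its turn comes.
\end{prop}

The \emph{canonical toppling} of a stable configuration $c$ proceeds in rounds. Round $0$ topples the sink, and each later round topples all the vertices that are unstable at its start. We record three standard facts, with their reasons.
\begin{enumerate}
\item[(C1)] \emph{No vertex topples twice.} Until one does, a vertex $v$ that has toppled has lost $d_v$ grains and gained at most $d_v$, so it is stable.
\item[(C2)] \emph{A vertex of round $r\ge1$ has a neighbor in round $r-1$.} Indeed, it was stable at the start of round $r-1$.
\item[(C3)] \emph{Every vertex topples if and only if $c$ is recurrent.} If all topple, listing them by rounds gives an order as in Proposition~\ref{pro:burning}. Given such an order, the first of its vertices missed by the rounds would be left unstable, which is impossible.
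\end{enumerate}
By (C2) the rounds consist alternately of rows and of columns, so this is the canonical toppling of \cite{dlb,dsss}. For $c\in\Rec(G)$ we let $t_c(v)$ be the number of the round in which $v$ topples.

\section{EW-tableaux, schedules, and recurrent configurations}\label{sec:sched}

We connect tableaux and configurations through the functions that have property~(C2).

\begin{definition}\label{def:sched}
A \emph{schedule} is a function $t:\{0,\ldots,n\}\to\N$ with $t(0)=0$ such that
\[
\mu_v(t):=\big|\{u\sim v ~:~ t(u)=t(v)-1\}\big|
\]
is positive for every $v\ne0$. We call $t(v)$ the \emph{time} of $v$.
\end{definition}

Thus $t_c$ is a schedule for every $c\in\Rec(G)$. In any schedule $t$, stepping repeatedly to a neighbor whose time is one less leads from $v$ to the sink in $t(v)$ steps. Hence $t$ is even on rows, is odd on columns, and takes every value from $0$ to its maximum.

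Let $\tab(t)$ be the filling of $F$ whose entry in row $i$ and column $j$ is $1$ if $t(i)<t(j)$ and $0$ if $t(i)>t(j)$. Let $m(t)$ be the configuration that counts later neighbors:
\[
m_v(t):=\big|\{u\sim v ~:~ t(u)>t(v)\}\big|\qquad(v\neq0).
\]
This is the number of 1s in row $v$, or of 0s in column $v$, of $\tab(t)$.

\subsection{Mapping EW-tableaux to schedules}\label{sec:sort}

Read each row of an EW-tableau from left to right as a word. Stack these words, still aligned on the left, in dictionary order with 1 before 0. That is, whenever $w$ lies above $w'$, either $w$ is a prefix of $w'$ (possibly equal to it), or $w$ has a 1 and $w'$ has a 0 in the first column where they differ. Now draw a line under each word that is not a prefix of the next one. The lines divide the sorted array into \emph{bands}, which we number $0,1,2,\ldots$ from the top. Within a band, each word extends all those above it.

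\begin{example}\label{ex:sort}
Here is an EW-tableau $T$ of shape $(5,4,4,3,2)$, and its sorted array with three bands. The bold numbers are the times assigned by Lemma~\ref{lem:sort} below.
\[
\begin{array}{c|ccccc}
 &9&8&6&4&1\\ \hline
0&1&1&1&1&1\\
2&1&0&1&1& \\
3&0&0&0&1& \\
5&0&0&0& & \\
7&1&0& & & \\
\multicolumn{6}{c}{}
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{c|ccccc|c}
 &9&8&6&4&1& \\ \hline
0&1&1&1&1&1&\mathbf{0}\\ \hline
7&1&0& & & &\mathbf{2}\\
2&1&0&1&1& &\mathbf{2}\\ \hline
5&0&0&0& & &\mathbf{4}\\
3&0&0&0&1& &\mathbf{4}\\ \hline
 &\mathbf{3}&\mathbf{1}&\mathbf{3}&\mathbf{5}&\mathbf{1}&
\end{array}
\]
\end{example}

\begin{lemma}\label{lem:sort}
If $t$ is a schedule then $\tab(t)\in\EW(F)$. Conversely, every $T\in\EW(F)$ equals $\tab(t)$ for a schedule $t$, namely
\begin{equation}\label{eq:times}
t(v)=\begin{cases}
2p & \mbox{if $v$ is a row in band $p$,}\\
2p+1 & \mbox{if $v$ is a column whose lowest 1 is in band $p$.}
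\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
In a schedule, row $0$ is earlier than every column and every other row has an earlier neighbor. This gives (E1) and (E2). A violation of (E3) would give $t(i)<t(j)<t(i')<t(j')<t(i)$.

Now sort $T\in\EW(F)$. By (E1) every column has a 1, so \eqref{eq:times} defines a function $t$. \emph{No column of the sorted array has a 0 above a 1.} Otherwise the upper word would not be a prefix of the lower, so in another column it would have a 1 where the lower has a 0, contrary to (E3). Since the words of a band agree where they overlap, the 0s of a column all lie in later bands than its lowest~1. Hence $T_{ij}=1$ if $t(i)<t(j)$, and $T_{ij}=0$ otherwise.

It remains to see that $t$ is a schedule. By (E1) and (E2), row $0$ forms band $0$ by itself. A column of time $2p+1$ is adjacent to the row of its lowest 1, which has time $2p$. Finally, let $i$ be a row in band $p\ge1$. The last word of band $p-1$ is not a prefix of the first word of band $p$, so in some column $j$ the former has a 1 and the latter a 0. This 1 is the lowest in its column, so $t(j)=2p-1$. Row $i$ extends the first word of its band, so $i\sim j$.
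\end{proof}

\subsection{The configurations with a given schedule}\label{sec:box}

\begin{lemma}\label{lem:box}
Let $t$ be a schedule, let $c$ be a configuration, and put $a=c-m(t)$. Then $c$ is recurrent with $t_c=t$ if and only if $0\le a_v<\mu_v(t)$ for all $v\ne0$.
\end{lemma}

\begin{proof}
Starting from $c$, topple each vertex $v$ in round $t(v)$, whether or not it is unstable, allowing negative heights. Then $c$ is recurrent with $t_c=t$ exactly when every $v\ne0$ is unstable at the start of round $t(v)$ and at the start of no earlier round. This condition is clearly necessary. If it holds, then $c$ is stable, by (C1) its canonical toppling agrees with our process round by round, and $c$ is recurrent by (C3).

The height of $v$ does not decrease before round $t(v)$. At the start of that round $v$ has received a grain from each of its $d_v-m_v(t)$ earlier neighbors, so its height is $d_v+a_v$. One round earlier its height was smaller by $\mu_v(t)$. The condition on $v$ is therefore
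\[
d_v+a_v-\mu_v(t)\ <\ d_v\ \le\ d_v+a_v. \qedhere
\]
\end{proof}

The case $a=0$ yields the facts about minimal configurations from which the proof in \cite{dsss} sets out.

\begin{corollary}\label{cor:min}\leavevmode
\begin{enumerate}
\item[(a)] For $T\in\EW(F)$, the configuration $\ttc(T)$ is recurrent. Its schedule, which we denote by $t_T$, is the only schedule $t$ with $\tab(t)=T$.
\item[(b)] For each schedule $t$, the configuration $m(t)$ is the unique minimal recurrent configuration with schedule $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:box}, $m(t)$ is recurrent with schedule $t$. By Lemma~\ref{lem:sort} there is a schedule $t$ with $\tab(t)=T$, and every such $t$ satisfies $m(t)=\ttc(T)$. This proves (a).

Each edge not meeting the sink contributes one grain to $m(t)$, at its earlier end, so all the $m(t)$ have the same number of grains. Any other recurrent $c$ has more, since $c\ge m(t_c)$ entrywise by Lemma~\ref{lem:box}. This proves (b).
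\end{proof}

\section{Classifying recurrent configurations by decorated EW-tableaux}\label{sec:classif}

In this section we state and prove the classification. The following two definitions are those of \cite[Section~4]{dsss} in our notation. Corollary~\ref{cor:min} shows that they make sense.

\begin{definition}\label{def:psi}
A \emph{decorated EW-tableau} is a pair $(T,a)\in\EW(F)\times\N^n$ in which each $a_v$ is less than the number of 0s in $v$ if $v$ is a row, and less than the number of 1s in $v$ if $v$ is a column.

For $c\in\Rec(G)$, let $\minrec(c)$ be the minimal recurrent configuration with the same canonical toppling as $c$. For minimal $c$, let $\ctt(c)=\tab(t_c)$. Put
\[
\psi(c)=\big(\ctt(\minrec(c)),\ c-\minrec(c)\big),\qquad \RDEW(F)=\psi(\Rec(G)).
\]
\end{definition}

\begin{definition}\label{def:cs}
The \emph{supplementary tableau} of $T\in\EW(F)$ is the rectangular array $S$, indexed by all rows $i$ and all columns $j$, with $S_{ij}=1$ if $t_T(i)<t_T(j)$ and $S_{ij}=0$ otherwise. An entry $x=T_{ij}$ of $T$ is a \emph{cornersupport} entry if
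\[
S_{ij'}=S_{i'j}=x\quad\mbox{and}\quad S_{i'j'}=1-x
\]
for some row $i'\ne i$ and column $j'\ne j$. For $v\ne0$, let $\nu_v(T)$ count the non-cornersupport 0s of $T$ in $v$ if $v$ is a row, and the non-cornersupport 1s of $T$ in $v$ if $v$ is a column.
\end{definition}

\begin{lemma}\label{lem:cs}
We have $\nu_v(T)=\mu_v(t_T)$ for all $T\in\EW(F)$ and $v\ne0$.
\end{lemma}

\begin{proof}
Write $t=t_T$, so that $T=\tab(t)$. For $x=1$ the three equations in Definition~\ref{def:cs} say that
\[
t(i)<t(j')<t(i')<t(j),
\]
and for $x=0$ they say the same with the inequalities reversed. The times skip no value and belong alternately to rows and columns, so such $i'$ and $j'$ exist exactly when $|t(i)-t(j)|>1$. The entries counted by $\nu_v(T)$ are thus those in the cells that $v$ shares with a vertex of time $t(v)-1$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.12]{dsss}}]\label{thm:classif}
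Let $T\in\EW(F)$ and $a\in\N^n$. Then
\[
(T,a)\in\RDEW(F)\iff a_v<\nu_v(T)\ \mbox{ for all } v\in\{1,\ldots,n\}.
\]
These pairs are decorated EW-tableaux, and $\psi:\Rec(G)\to\RDEW(F)$ is a bijection with inverse $(T,a)\mapsto\ttc(T)+a$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:min}(b) we have $\psi(c)=(\tab(t_c),\,c-m(t_c))$. By Corollary~\ref{cor:min}(a), this equals $(T,a)$ exactly when $t_c=t_T$ and $c=m(t_T)+a$. So the only possible preimage of $(T,a)$ is $m(t_T)+a=\ttc(T)+a$, and it is a preimage if and only if it is recurrent with schedule $t_T$. By Lemmas~\ref{lem:box} and~\ref{lem:cs}, this holds if and only if $a_v<\nu_v(T)$ for all $v\ne0$. These inequalities imply the ones defining a decorated EW-tableau, because $\nu_v(T)$ counts some of the 0s in row $v$, or some of the 1s in column $v$.
\end{proof}

\begin{remark}\label{rem:credit}
The inequalities of Lemma~\ref{lem:box} go back to the burning bijection of Majumdar and Dhar \cite{md}. They also appear in the proofs of \cite[Theorem~4.12]{dsss} and \cite[Theorem~3.1]{dsss2}, and schedules occur in \cite{dsss2} as ordered set partitions and as the levels of spanning trees. Lemma~\ref{lem:cs}, including the chain of four times in its proof, is from \cite[Lemmas~4.9 and~4.11]{dsss}.

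Lemma~\ref{lem:sort} takes the place of the reduction of directed cycles to 4-cycles and of the repeated deletion of rows and columns in \cite{sss}. It is well known that a \emph{rectangular} array satisfying (E3) can be rearranged into a staircase; see \cite[Section~2]{jv}, and \cite{ad} for rectangular EW-tableaux. In that case it suffices to sort the rows by their numbers of 1s, which fails for rows of different lengths. Dictionary order is also a familiar tool for 0/1 matrices with forbidden submatrices, as in the work of Lubiw \cite{lubiw}.
\end{remark}

A procedure for finding the cornersupport entries without toppling is developed in \cite[Proposition~4.15--Corollary~4.18]{dsss}. Sorting gives the bounds in Theorem~\ref{thm:classif} directly.

\begin{corollary}\label{cor:bands}
Let $T\in\EW(F)$. For a column $j$, the bound $\nu_j(T)$ is the number of 1s that $j$ has in the band of its lowest 1. For a row $i$ in band $p\ge1$, the bound $\nu_i(T)$ is the number of columns in which row $i$ has a 0 and the last word of band $p-1$ has a 1.
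\end{corollary}

\begin{proof}
By Corollary~\ref{cor:min}(a), the schedule $t_T$ is given by \eqref{eq:times}. The claim for columns is then Lemma~\ref{lem:cs}. By the same lemma, $\nu_i(T)$ counts the neighbors of $i$ of time $2p-1$. These are the columns having a 0 in row $i$ and a 1 in band $p-1$, and the last word of that band extends all its other words.
\end{proof}

\begin{example}
For the tableau $T$ of Example~\ref{ex:sort}, the sorted array shows that the canonical toppling is $(\{0\},\{1,8\},\{2,7\},\{6,9\},\{3,5\},\{4\})$. Column $9$ has two 1s in band $1$, and each of the rows $3$ and $5$ has two 0s lying under 1s of the word $1011$. The other bounds equal $1$, so
\[
\ttc(T)=(0,3,1,0,0,2,1,4,2),\qquad \nu(T)=(1,1,2,1,2,1,1,1,2).
\]
Exactly eight recurrent configurations have $T$ as their tableau. They are obtained from $\ttc(T)$ by adding one grain to each vertex in a subset of $\{3,5,9\}$.
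\end{example}

\end{document}
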